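# The exact worst-case coverage of upper-confidence-bound minimization in convex stochastic programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Gao and Hu minimize a bootstrap upper confidence bound (APUB). They claim that the optimal value covers the true cost of every minimizer with limiting probability at least $1-\alpha$. We show that this claim is false as stated, and we replace it by a sharp finite-sample theorem. The worst-case coverage over convex problems is an explicit Gaussian probability, up to an error $O((d/N^\gamma)^{1/6})$. Here $\gamma=(p-2)/(2p-2)$ under $p$-th moments, and the dimension threshold $N^\gamma$ is optimal. This identifies the smallest valid calibration in each dimension. We also show that a quadratic penalty of order $N^{-1/2}$ gives coverage at least $1-\alpha$ at a finite sample size that does not depend on the dimension. No uniqueness, smoothness or growth condition is used. All results also hold for divergence-based distributionally robust optimization (DRO).

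## 1. The problem and previous results

Let $X\subset\mathbb R^d$ be compact and convex, let $F(\cdot,\xi)$ be convex, and let $\xi_1,\dots,\xi_N$ be i.i.d. with law $P$. Write $F_x=F(x,\cdot)$, with mean $\mu(x)$ and standard deviation $\sigma(x)$. Put $\vartheta^*=\min_X\mu$ and $S=\arg\min_X\mu$.

We identify a function $f$ with its vector of sample values $f_i=f(\xi_i)$. Given an upper confidence bound $U(f)$ for the mean of $f$, set
$$\hat\vartheta=\min_{x\in X}U(F_x),\qquad \hat S=\arg\min_{x\in X}U(F_x),\qquad \beta_N=\Pr\Big(\hat\vartheta\ge\max_{x\in\hat S}\mu(x)\Big).$$
APUB at level $\alpha\in(0,1)$ takes $U(f)$ to be the mean of the upper $\alpha$-tail (the CVaR) of the bootstrap distribution of the sample mean.

The strongest previous results I know are the following.

* **Liu, Gao and Hu [1, Theorem 3.4]** state that $\lim\beta_N\ge1-\alpha$ for APUB. They assume third moments for the cost and its Lipschitz constant, and that $\sigma$ and $1/\sigma$ are bounded. Their proof bounds the coverage uniformly over deterministic $x$ and then substitutes a data-dependent $x$. That step is invalid.
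* **Duchi, Glynn and Namkoong [2]** find the limiting probability that the DRO value covers $\vartheta^*$ for a fixed problem. It is a normal probability when the solution is unique. Otherwise it involves the infimum of a problem-dependent Gaussian process. Lam [3] also calibrates through a problem-dependent process.
* **Lam and Zhou [4]** give an asymptotic two-sided interval for $\vartheta^*$ without uniqueness. They use the $\chi^2_{d+1}$ quantile, assume differentiability and a vanishing gradient at the optimum, and note that this calibration may not be optimal.
* **Duchi and Namkoong [5]** bound the true cost of the DRO solution in finite samples, without convexity. For bounded Lipschitz costs, their covering-number bound uses a radius of order $(d\log N)/N$ and an additional additive correction.

None of these determines the worst-case coverage, the smallest valid radius, or the range of dimensions in which a calibration is valid.

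## 2. Results

### Admissible bounds

Let $\bar f$ be the sample mean, $s(f)^2=N^{-1}\sum_i(f_i-\bar f)^2$, and $\rho(f)=\sqrt N\,(U(f)-\bar f)$. Call $U$ *admissible with constants $\kappa>0$ and $A$* if two conditions hold for each $N$. First, $U(f)=\max_{w\in W_N}\sum_iw_if_i$ for a nonrandom compact convex set $W_N$ of probability vectors. Second,
$$|\rho(f)-\kappa s(f)|\le \frac A{\sqrt N}\max_i|f_i-\bar f|\qquad(f\in\mathbb R^N).\tag{1}$$

Section 3 verifies two examples.

* APUB is admissible with $\kappa=\kappa_\alpha:=\Phi'(z_\alpha)/\alpha$ and $A=1/\alpha$. Here $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. Note that $\kappa_\alpha>z_\alpha$.
* DRO over a smooth divergence ball of radius $\kappa^2/N$ is admissible. This includes the $\chi^2$, Kullback–Leibler and empirical-likelihood balls.

### Problem classes

Rescaling $x$ or $F$ does not change $\beta_N$, so assume $\operatorname{diam}X\le1$. Let $M(\xi)$ satisfy
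$$|F_x-F_y|\le M|x-y|,\qquad |F_x-\mu(x)|\le M\qquad(x,y\in X).$$
For $p\in(2,\infty]$ and $\theta\in[0,\pi/2)$, let $\mathcal P(d,\theta,p,B)$ be the class of problems with
$$\|M\|_{L^p}\le B,\qquad 1\le\sigma(x)\le1/\cos\theta\quad\text{on }X.$$
After rescaling, every problem of [1, Theorem 3.4] with a convex feasible set lies in such a class with $p=3$.

Let $Z$ be standard normal in $\mathbb R^{d+1}$ and fix a unit vector $e_0$. Define
$$H_{d,\theta}(\kappa)=\Pr\big(\langle Z,u\rangle\le\kappa\ \text{ for all unit vectors $u$ with }\angle(u,e_0)\le\theta\big).$$
This is the classical chi-bar distribution of a circular cone, known from order-restricted inference. Directly, and by polar coordinates for $d=1$,
$$H_{d,0}=\Phi(\kappa),\qquad H_{1,\theta}=\Phi(\kappa)-\frac\theta\pi e^{-\kappa^2/2},\qquad H_{d,\pi/2}=\tfrac12\Pr(\chi_d^2\le\kappa^2)+\tfrac12\Pr(\chi^2_{d+1}\le\kappa^2).$$

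Throughout, $U$ is admissible, and **$C$ denotes constants that depend only on $B,\kappa,A$**. Put
$$\gamma=\frac{p-2}{2p-2},\qquad \varepsilon=\frac d{N^\gamma},\qquad b=\min(p,3),\qquad\omega=N^{1/b-1/2},$$
with $\gamma=1/2$ when $p=\infty$.

**Theorem 1 (worst-case coverage).**

(a) For all $N,d$ and every problem in $\mathcal P(d,\theta,p,B)$,
$$\beta_N\ge H_{d,\theta}(\kappa)-C\varepsilon^{1/6}.$$

(b) If $B\ge1+2\sqrt d\tan\theta$, the class contains a bounded linear problem, independent of $N$, with $|\beta_N-H_{d,\theta}(\kappa)|\le C\varepsilon^{1/6}$. Hence
$$\Big|\inf_{\mathcal P(d,\theta,p,B)}\beta_N-H_{d,\theta}(\kappa)\Big|\le C\varepsilon^{1/6}.$$

(c) Let $c>0$. Along any sequence with $N\to\infty$ and $d\ge cN^\gamma$,
$$\limsup\inf_{\mathcal P(d,0,p,4)}\beta_N\le\Phi\Big(\kappa-\tfrac1{80}(c/16)^{1-1/p}\Big).$$

Thus for $\theta=0$ and $B\ge4$, the worst-case coverage tends to $H_{d,0}(\kappa)$ **if and only if** $d=o(N^\gamma)$. The threshold is $N^{1/4}$ under the moment assumptions of [1], and $N^{1/2}$ for bounded $M$.

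**Corollary (the smallest valid calibration).** Let $\kappa_*^2$ be the $(1-\alpha)$-quantile of the equal mixture of the $\chi_d^2$ and $\chi_{d+1}^2$ distributions.

* If $\kappa\ge\kappa_*$, then $\beta_N\ge1-\alpha$ for all $N\ge N_0(d,p,B,\kappa,A)$ and all problems with $\|M\|_{L^p}\le B$ and $\sigma\ge1$.
* If $\kappa<\kappa_*$, some bounded linear problem with $\sigma\ge1$ has $\lim\beta_N<1-\alpha$.

Since $\kappa_*\to\infty$ with $d$, Theorem 3.4 of [1] fails for every $\alpha\in(0,1)$. At $\alpha=0.05$, where $\kappa_\alpha\approx2.063$, it fails already for $d=1$. Take $F=\zeta_0+x\zeta_1$ on $|x|\le\sqrt3$, with independent random signs $\zeta_0,\zeta_1$. The limiting coverage is $H_{1,\pi/3}(\kappa_\alpha)\approx0.941$. The infima of the limiting coverage at nominal level 95% are:

| $d$ | 1 | 2 | 5 | 20 |
|---|---|---|---|---|
| $H_{d,\pi/2}(\kappa_{0.05})$ | 0.92 | 0.82 | 0.42 | $<10^{-4}$ |

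For a fixed problem, only the solution set matters, and two moments suffice.

**Theorem 2 (fixed problems).** Suppose $M\in L^2$ and $\sigma>0$ on $S$. Let $k=\dim S$ and $\cos\theta=\min_S\sigma/\max_S\sigma$. Let $G$ be the centered Gaussian process with covariance $\operatorname{Cov}(F_x,F_y)$. Then
$$\lim\beta_N=\Pr\Big(\min_S(G+\kappa\sigma)\ge0\Big)\in\big[H_{k,\theta}(\kappa),\ \Phi(\kappa)\big].$$
In particular, the limit is $\Phi(\kappa)$ when the solution is unique.

The process formula is the analogue of the one in [2]. The new part is the lower bound, which is sharp by Theorem 1(b).

The last theorem recovers the conclusion intended in [1], in a stronger form.

**Theorem 3 (dimension-free coverage).** Suppose $\|M\|_{L^p}\le B$ and $\sigma\ge1$. Fix $x_0\in X$ and $\Lambda\ge1$, and let
$$\hat x=\arg\min_{x\in X}\Big\{U(F_x)+\frac\Lambda{\sqrt N}|x-x_0|^2\Big\}.$$
Then, for all $N$ and $d$,
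$$\big|\Pr\big(\mu(\hat x)\le U(F_{\hat x})\big)-\Phi(\kappa)\big|\le C(\Lambda^{-1/4}+\omega^{1/2}),\qquad \mathbb E\mu(\hat x)-\vartheta^*\le\frac{\Lambda+C}{\sqrt N}.$$

For APUB we have $\Phi(\kappa_\alpha)>1-\alpha$. So a fixed $\Lambda(\alpha,B)$ gives coverage at least $1-\alpha$ for all $N\ge N_0(\alpha,p,B)$, in every dimension, with expected excess cost $O(N^{-1/2})$. Alternatively, for $\alpha<1/2$, taking $\kappa=z_\alpha$ and letting $\Lambda\to\infty$ slowly gives coverage tending uniformly to exactly $1-\alpha$.

I do not claim that the error exponents in Theorems 1 and 3 are optimal. As in [1], $\beta_N$ requires coverage of all minimizers, and Theorem 1(c) uses this.

## 3. Preliminaries

### Admissibility

Both sides of (1) vanish if $s(f)=0$, so assume $s(f)>0$.

*APUB.* Let $V$ be the multinomial vector of bootstrap counts. The dual formula for CVaR gives
$$W_N=\{\mathbb E[\zeta V]/N:\ 0\le\zeta\le1/\alpha,\ \mathbb E\zeta=1\}.$$
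Goldstein [6] proves that a standardized sum of $N$ i.i.d. centered variables $Y$ is within Wasserstein distance $\mathbb E|Y|^3/((\mathbb EY^2)^{3/2}\sqrt N)$ of the standard normal. For the bootstrap sum this is at most $\max_i|f_i-\bar f|/(s(f)\sqrt N)$. The Wasserstein distance is the $L^1$ distance between quantile functions. So the two CVaRs, $\rho(f)/s(f)$ and $\kappa_\alpha$, differ by at most $1/\alpha$ times this bound. This is (1).

*DRO.* Let $\phi\ge0$ be convex and lower semicontinuous, with $\phi(t)=t^2+O(|t|^3)$ at $0$. Let $W_N$ consist of the probability vectors with $\sum_i\phi(a_i)\le\kappa^2$, where $a_i=Nw_i-1$.

The vector $y_i=(f_i-\bar f)/(\sqrt Ns(f))$ has norm one and sum zero. Condition (1) says that $|\max_a\langle a,y\rangle-\kappa|\le A\|y\|_\infty$. For $t>0$, Fenchel's inequality gives
$$0\le\max_a\langle a,y\rangle\le\frac{\kappa^2+\sum_i\phi^*(ty_i)}t,\qquad\text{where }\phi^*(u)=u^2/4+O(|u|^3)\text{ at }0.$$
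A small fixed $t$ bounds the maximum by a constant, so it suffices to treat small $\|y\|_\infty$. In that case $t=2\kappa$ gives the upper bound. For a large enough constant $c$, the vector $a=(\kappa-c\|y\|_\infty)y$ is feasible and gives the lower bound.

### Consequences of admissibility

Put $A'=\kappa+A$. Since $\max_i|f_i-\bar f|\le\sqrt Ns(f)$, we have $\rho\le A's$. Subadditivity of $\rho$, and testing with $f_i=Nw_i-1$, give respectively
$$|\rho(f)-\rho(f')|\le A's(f-f'),\qquad\sum_i(Nw_i-1)^2\le A'^2\quad(w\in W_N).\tag2$$

Let $P_N$ be the empirical measure and $\mathbb G=\sqrt N(P_N-P)$. Define
$$Q(x)=\sqrt N\big(U(F_x)-\mu(x)\big)=\mathbb GF_x+\rho(F_x).$$
Then $\beta_N=\Pr(Q\ge0\text{ on }\hat S)$. By (1),
$$\sup_x|\rho(F_x)-\kappa s(F_x)|\le2A\max_iM(\xi_i)/\sqrt N.\tag3$$
If $\|M\|_{L^p}\le B$, the right side has mean at most $2AB\omega$.

Write $d_W$ for the Wasserstein-1 distance. If the law of $T'$ gives each interval probability at most twice its length, then piecewise linear test functions give
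$$|\Pr(T\ge0)-\Pr(T'\ge0)|\le d_W(T,T')/\delta+2\delta\qquad(\delta>0).\tag4$$

### Two lemmas

**Lemma 1.** Let $Y(\xi)\in\mathbb R^m$ be centered, with covariance $\Sigma$ and $\|Y\|_{L^b}\le3B$. Let $Z$ be standard normal in $\mathbb R^m$.

(a) $\mathbb E\sup_{|u|\le2}\big|s(\langle Y,u\rangle)-|\Sigma^{1/2}u|\big|\le C\omega$.

(b) $d_W(\mathbb GY,\Sigma^{1/2}Z)\le Cm^{(b-1)/(2b)}\omega$.

*Proof.* (a) Truncate at $|Y|\le t=N^{1/b}$. In the Frobenius norm,
$$\mathbb E\|P_NYY^\top-\Sigma\|\le\big(N^{-1}\mathbb E|Y|^41_{|Y|\le t}\big)^{1/2}+2\mathbb E|Y|^21_{|Y|>t}\le C\omega^2.$$
Also $\mathbb E|P_NY|^2\le C/N\le C\omega^2$. Now use Jensen's inequality and $|s-s'|\le|s^2-s'^2|^{1/2}$ for $s,s'\ge0$.

(b) Let $\psi$ be 1-Lipschitz and put $\psi_t=\mathbb E\psi(\cdot+tZ)$, so that $|\psi_t-\psi|\le t\sqrt m$. Gaussian integration by parts bounds the second and third derivatives of $\psi_t$ along any unit vector by $C/t$ and $C/t^2$. Its second-order Taylor remainder at increment $y$ is therefore at most
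$$C\min(|y|^2/t,\ |y|^3/t^2)\le Ct^{1-b}|y|^b.$$
Replace the $N$ summands one at a time by Gaussian vectors with the same covariance (Lindeberg's method), noting that $\mathbb E|\Sigma^{1/2}Z|^4\le3(\operatorname{tr}\Sigma)^2\le C$. The total error is at most $2t\sqrt m+Ct^{1-b}\omega^b$. Take $t=\omega m^{-1/(2b)}$. ∎

**Lemma 2.** Let $V\subset\mathbb R^{k+1}$ be compact and convex, with $v_-=\min_V|v|>0$ and $v_+=\max_V|v|$. Put $h(z)=\min_{v\in V}(\langle z,v\rangle+\kappa|v|)$.

(a) The law of $h(Z)$ gives an interval of length $\delta$ probability at most $\delta/v_-$.

(b) If $v_-/v_+\ge\cos\theta-\eta$ with $\eta\ge0$, then $h(Z)\ge-3v_+\sqrt\eta\,|Z|$ on an event of probability $H_{k,\theta}(\kappa)$.

*Proof.* Let $e_0$ be the direction of the shortest vector of $V$. By convexity, $\langle v,e_0\rangle\ge v_-$ on $V$. Hence $h(z+te_0)\ge h(z)+tv_-$ for $t\ge0$. Conditioning on the component of $Z$ orthogonal to $e_0$ proves (a).

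The angle $\theta'$ between $v\in V$ and $e_0$ satisfies $\cos\theta'\ge v_-/v_+$. If $\theta'>\theta$, then
$$\eta\ge\cos\theta-\cos\theta'\ge2\sin^2\tfrac{\theta'-\theta}2\ge2(\theta'-\theta)^2/\pi^2.$$
So every $v/|v|$ is within $3\sqrt\eta$ of the spherical cap of radius $\theta$ about $e_0$. For (b), take the event that $\langle-Z,u\rangle\le\kappa$ on this cap. ∎

### The affine part of the cost

We use the Bregman decomposition that Carmon, Livni and Yehudayoff [7] applied to empirical risk minimization.

Extend $F(\cdot,\xi)$ to $\mathbb R^d$ by $\min_{y\in X}\{F(y,\xi)+M(\xi)|x-y|\}$, which is convex and $M(\xi)$-Lipschitz. Fix $x^*\in S$. For finite convex integrands with finite means, every subgradient of the mean is the mean of a measurable selection of subgradients [8]. By optimality of $x^*$, there is therefore a measurable $g(\xi)\in\partial F(x^*,\xi)$ with $|g|\le M$ and $\langle Pg,x-x^*\rangle\ge0$ on $X$. Set
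$$D_x=F_x-F_{x^*}-\langle g,x-x^*\rangle.$$
For $x,y\in X$,
$$0\le D_x\le2M,\qquad|D_x-D_y|\le2M|x-y|,\qquad PD_x\le\mu(x)-\vartheta^*.\tag5$$

Let $Y=(F_{x^*}-\vartheta^*,\,g-Pg)\in\mathbb R^{d+1}$, with covariance $\Sigma$. It satisfies $|Y|\le2M+PM$. Put
$$u_x=(1,x-x^*),\qquad v_x=\Sigma^{1/2}u_x,\qquad X_r=\{x\in X:\mu(x)\le\vartheta^*+r\}.$$
The centered version of $F_x-D_x$ is $\langle Y,u_x\rangle$, and its standard deviation is $|v_x|$. Since $v_x$ is affine in $x$, the set $\{v_x:x\in X_r\}$ is compact and convex.

## 4. Proof of Theorem 1(a), (b) and the Corollary

The idea is that $D_x$ is negligible on the near-optimal set, even after multiplication by $\sqrt N$. The remaining problem is affine, and Lemma 2 applies to it.

We may assume $\varepsilon\le1$. Put $\delta=\varepsilon^{1/6}$ and $r=\delta^{-2}N^{-1/2}$. Then
$$dr^{2\gamma}\le\delta^4,\qquad\sqrt N(d/N)^{1-1/p}=\varepsilon^{1-1/p}\le\delta^2,\qquad d^{(b-1)/(2b)}\omega\le\delta^2.\tag6$$
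For $p\le3$ the third inequality follows from the second. For $p\ge3$ its left side is $(d/\sqrt N)^{1/3}\le\varepsilon^{1/3}$. All suprema in this section are over $X_r$.

**Step 1: second moments of the remainder.** Take $t=Br^{-1/(p-1)}$. Then $tr=Br^{2\gamma}$, and
$$MD_x\le tD_x+2M^21_{M>t},\qquad P(M^21_{M>t})\le B^2r^{2\gamma}.\tag7$$
For $p=\infty$ we have $t=B$ and the tail term vanishes. With (5), this gives
$$\sup P(MD_x)\le Cr^{2\gamma}.\tag8$$

**Step 2: chaining the remainder.** Let $\tau=B(N/d)^{1/p}$ and $D'_x=D_x1_{M\le\tau}$. By (5) and (6),
$$\mathbb E\sup|\mathbb G(D_x-D'_x)|\le4\sqrt N\,P(M1_{M>\tau})\le4B\delta^2.$$
For $x,y\in X_r$ we have $|D'_x-D'_y|\le2\tau|x-y|$. Nonnegativity of $D$ and (8) give
$$P(D'_x-D'_y)^2\le2|x-y|\,P\big(M(D_x+D_y)\big)\le Cr^{2\gamma}|x-y|.$$

We use Bernstein's maximal inequality [9, Lemma 19.33]. For $n$ functions bounded by $K$, with second moments at most $v$, it states that
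$$\mathbb E\max|\mathbb Gf|\le C\big(\sqrt{v\log(1+n)}+K\log(1+n)/\sqrt N\big).$$
Let $T_0=\{x^*\}$. For $j\ge1$, let $T_j\subset X_r$ be a $2^{-j}$-net with at most $(1+2^{j+1})^d$ points. Link each point of $T_j$ to a nearest point of $T_{j-1}$. Since $D'_{x^*}=0$ and $\mathbb GD'_x$ is continuous in $x$, summing over the links gives
$$\mathbb E\sup|\mathbb GD'_x|\le C\sum_{j\ge1}\Big(\sqrt{r^{2\gamma}2^{-j}dj}+\frac{\tau2^{-j}dj}{\sqrt N}\Big)\le C\delta^2,$$
where the last step is (6). Thus $\mathbb E\sup|\mathbb GD_x|\le C\delta^2$.

It follows that $\mathbb E\sup P_ND_x\le r+C\delta^2/\sqrt N\le Cr$. Since $D_x^2\le2MD_x$, (7) yields $\mathbb E\sup P_ND_x^2\le Cr^{2\gamma}\le C\delta^4$. Hence $\mathbb E\sup s(D_x)\le C\delta^2$.

**Step 3: linearizing $Q$.** The map $s$ is a seminorm that vanishes on constants. Combining Step 2, (3), Lemma 1(a) and (6), we get
$$\mathbb E\sup\big|Q(x)-\langle\mathbb GY,u_x\rangle-\kappa|v_x|\big|\le C\delta^2.\tag9$$
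Since $\mathbb E|\mathbb GY|^2=\operatorname{tr}\Sigma\le C$, we also have $\mathbb E\sup|Q|\le C$.

**Step 4: localization.** Suppose some $\hat x\in\hat S$ lies outside $X_r$. The segment from $x^*$ to $\hat x$ contains a point $y$ with $\mu(y)=\vartheta^*+r$. Convexity of $x\mapsto U(F_x)$ gives $U(F_y)\le U(F_{x^*})$. Therefore $Q(x^*)-Q(y)\ge\sqrt Nr=\delta^{-2}$. Both points lie in $X_r$, so Markov's inequality gives
$$\Pr(\hat S\not\subset X_r)\le C\delta^2.\tag{10}$$

**Step 5: the cone.** By (8) and (6), for $x\in X_r$,
$$\big||v_x|^2-\sigma(x)^2\big|\le2|\operatorname{Cov}(F_x,D_x)|+PD_x^2\le4P(MD_x)\le\eta:=C\delta^4/d.$$
We may assume $\eta\le1/2$. Otherwise $\delta$ is bounded below and the claims are trivial.

Apply Lemma 2 to $V=\{v_x:x\in X_r\}$. Here $v_-\ge1/2$, $v_+\le C$, and
$$\frac{v_-}{v_+}\ge\cos\theta\sqrt{\frac{1-\eta}{1+\eta}}\ge\cos\theta-\eta.$$
Since $\sqrt\eta\,\mathbb E|Z|\le C\delta^2$, Lemma 2(b) and Markov's inequality give $\Pr(h(Z)\ge-\delta)\ge H_{d,\theta}(\kappa)-C\delta$. Lemma 2(a) then gives
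$$\Pr(h(Z)\ge0)\ge H_{d,\theta}(\kappa)-C\delta.\tag{11}$$

**Step 6: Gaussian approximation.** The map $y\mapsto\min_{X_r}(\langle y,u_x\rangle+\kappa|v_x|)$ is $\sqrt2$-Lipschitz and sends $\Sigma^{1/2}Z$ to $h(Z)$. By (9), Lemma 1(b) and (6), we have $d_W(\min_{X_r}Q,\,h(Z))\le C\delta^2$. So (4) gives
$$\Big|\Pr\big(\min_{X_r}Q\ge0\big)-\Pr(h(Z)\ge0)\Big|\le C\delta.\tag{12}$$
Coverage holds whenever $\hat S\subset X_r$ and $\min_{X_r}Q\ge0$. Thus (10)–(12) prove (a).

**Proof of (b).** Let $X=\{|x|\le1/2\}$, let $\zeta_0,\dots,\zeta_d$ be independent random signs, and take
$$F=\zeta_0+2\tan\theta\sum_{j=1}^dx_j\zeta_j.$$
Then $\mu=0$ and $\sigma^2=1+4|x|^2\tan^2\theta\in[1,1/\cos^2\theta]$. We may take $M=1+2\sqrt d\tan\theta$.

Here $X_r=X$ and $\beta_N=\Pr(\min_XQ\ge0)$. With $x^*=0$ we have $v_x=(1,2x\tan\theta)$, and the directions of these vectors fill exactly a cap of radius $\theta$. Hence $\Pr(h(Z)\ge0)=H_{d,\theta}(\kappa)$, and (12) proves (b). ∎

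**Proof of the Corollary.** Since $1\le\sigma\le B$, part (a) applies with $\theta=\arccos(1/B)<\pi/2$. We have $H_{d,\theta}(\kappa)>H_{d,\pi/2}(\kappa)$. Indeed, the difference of the defining events contains a neighborhood of any $z\perp e_0$ with $|z|\sin\theta<\kappa<|z|$. For $N\ge N_0$, this gap absorbs the error in (a), which proves the first claim.

As $\theta\uparrow\pi/2$, we have $H_{d,\theta}(\kappa)\downarrow H_{d,\pi/2}(\kappa)$. So (b) proves the second claim. ∎

## 5. Proof of Theorem 1(c)

We adapt Feldman's construction with disjoint caps [10]. We make the perturbation rare and large, and we shape it so that the variance is exactly constant.

**The caps.** Choose a maximal family of unit vectors $z_1,\dots,z_m\in\mathbb R^d$ with pairwise inner products at most $1/2$. The caps $\{z:\langle z,z_j\rangle>1/2\}$ cover the sphere, and each has normalized measure at most $e^{-d/8}$ [11, Lemma 2.2]. So $m\ge e^{d/8}$.

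On $X=\{|x|\le1/2\}$, put
$$t_j(x)=(\langle z_j,x\rangle-0.45)_+\in[0,1/20].$$
At most one $t_j(x)$ is positive, because $|z_j+z_l|/2\le\sqrt3/2<0.9$ for $j\ne l$.

**The variance correction.** Put $q=cN^{\gamma-1}/16$ and $\tau=q^{-1/p}$, with $N$ large enough that $q<1$. Consider the convex quadratic
$$R(u,v)=u^2+v^2+2u-2v-\tfrac q4(u+v)^2.$$
On $[0,1/20]\times[0,1/10]$, both $\partial_uR$ and $-\partial_vR$ lie in $[1.8,2.1]$. So the equation $R(u,\varphi(u))=0$ defines a function on $[0,1/20]$ with $\varphi(0)=0$ and $0<\varphi'<2$. It is convex, because $R$ is convex and decreasing in $v$. Set $\varphi_{+1}(u)=u$ and $\varphi_{-1}=\varphi$.

**The problem.** Let $\xi=(\zeta,I,J)$ have independent components: a random sign $\zeta$, a Bernoulli($q$) variable $I$, and a uniformly random subset $J\subset\{1,\dots,m\}$. Put
$$f=\zeta\big(\tau I+\nu(1-I)\big),\qquad\nu=\sqrt{\frac{1-q\tau^2}{1-q}}\in[0,1],$$
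so that $f$ has mean 0 and variance 1. With an empty maximum read as 0, define
$$F(x,\xi)=f+\tau I\,\varphi_\zeta\Big(\max_{j\in J}t_j(x)\Big).$$
This is convex in $x$. Writing $u=\max_{j\le m}t_j(x)$ and $v=\varphi(u)$, we compute
$$\mu(x)=\frac{q\tau}4(u+v),\qquad\sigma(x)^2=1+\frac{q\tau^2}4R(u,v)=1.$$
We may take $M=2+2\tau I$, which has $L^p$ norm at most 4. So the problem lies in $\mathcal P(d,0,p,4)$.

**A bad minimizer.** Since $F_x\ge f=F_0$ and $U$ is monotone, $\hat\vartheta=U(f)$. By (3) and Lemma 1 in dimension one, $\sqrt N\hat\vartheta$ converges in law to a normal variable with mean $\kappa$ and variance 1.

The number $n$ of observations with $I=1$ is binomial. Its mean $Nq$ tends to infinity and is at most $d/16$. So $n\le d/8$ with probability tending to one. Given such an $n$, the probability that the corresponding $n$ sets $J$ cover $\{1,\dots,m\}$ is
$$(1-2^{-n})^m\le\exp\big(-(e/2)^{d/8}\big)\to0.$$

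If $j$ is not covered, then $F_{z_j/2}=f$ on the whole sample, so $z_j/2\in\hat S$. Moreover,
$$\sqrt N\mu(z_j/2)\ge\sqrt Nq\tau/80=(c/16)^{1-1/p}/80.$$
Coverage then requires $\sqrt N\hat\vartheta$ to be at least this number, which proves (c). ∎

## 6. Proof of Theorem 2

A Lipschitz family on a compact subset of $\mathbb R^d$, with square-integrable envelope and Lipschitz constant, is Donsker. Its first two sample moments also converge uniformly [9, Examples 19.7 and 19.8]. Since $M\in L^2$, we have $\max_iM(\xi_i)/\sqrt N\to0$ in probability. By (3), $Q$ therefore converges weakly, as a random continuous function on $X$, to $Q_\infty=G+\kappa\sigma$.

For $\hat x\in\hat S$ and $y\in S$,
$$\sqrt N(\mu(\hat x)-\vartheta^*)+Q(\hat x)\le Q(y).$$
Hence $\Pr(\hat S\subset X_r)\to1$ for each fixed $r>0$, and coverage implies $\min_SQ\ge0$. Conversely, $\hat S\subset X_r$ and $\min_{X_r}Q>0$ together imply coverage. Applying the portmanteau theorem and then letting $r\downarrow0$ gives
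$$\Pr(\min_SQ_\infty>0)\le\liminf\beta_N\le\limsup\beta_N\le\Pr(\min_SQ_\infty\ge0).$$

For $x\in S$, (5) forces $D_x=0$ almost surely. So on $S$ we have $\sigma(x)=|v_x|$, and $G$ has the law of $x\mapsto\langle Z,v_x\rangle$. The convex set $\{v_x:x\in S\}$ lies in a linear subspace of dimension $k+1$.

Lemma 2(a) shows that the two outer probabilities are equal. Lemma 2(b) with $\eta=0$ gives the lower bound $H_{k,\theta}(\kappa)$. Restricting the minimum to one point of $S$ gives the upper bound $\Phi(\kappa)$. ∎

## 7. Proof of Theorem 3

Stability through regularization goes back to [12, 13], and Step 2 is in the spirit of the second-moment bounds of [14]. Stability was used for inference without sample splitting in [15]. Here the objective is not a sample average, and we control its data-dependent weights by (2).

**Step 1: stability.** Put $\lambda=\Lambda/\sqrt N$ and
$$\Psi(x,w)=\sum_jw_jF(x,\xi_j)+\lambda|x-x_0|^2.$$
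By the minimax theorem, $\Psi$ has a saddle point $(\hat x,w)$ on $X\times W_N$. Choose $w$ measurably, for example with least norm.

Replace $\xi_i$ by an independent copy $\xi_i'$, and denote the resulting objects by $\Psi',x',w'$. Put $t_i=|\hat x-x'|$. Strong convexity and the saddle property give
$$\Psi(x',w)-\Psi(\hat x,w')\ge\lambda t_i^2,\qquad\Psi'(\hat x,w')-\Psi'(x',w)\ge\lambda t_i^2.$$

Let $K=F(\cdot,\xi_i)-F(\cdot,\xi_i')$ and $m_i=M(\xi_i)+M(\xi_i')$. On $X$, the function $K$ is $m_i$-Lipschitz and satisfies $|K|\le m_i$. Put $a_i=Nw_i-1$ and $a_i'=Nw_i'-1$. Adding the two inequalities gives
$$2\lambda Nt_i^2\le(1+a_i)K(x')-(1+a_i')K(\hat x)\le m_i(t_i+|a_i|+|a_i'|).$$
Using $m_it_i\le\lambda Nt_i^2+m_i^2/(4\lambda N)$, we obtain
$$t_i^2\le\frac{m_i^2}{4\Lambda^2N}+\frac{m_i(|a_i|+|a_i'|)}{\Lambda\sqrt N}.$$

Now $a_i'$ has the same law as $a_i$, and $\sum_i\mathbb Ea_i^2\le A'^2$ by (2). The Cauchy–Schwarz inequality therefore gives $\sum_i\mathbb Et_i^2\le C/\Lambda$.

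Let $\mathbb E_i$ integrate out $\xi_i$. Put $y_i=\mathbb E_i\hat x$ and $\bar x=\mathbb E\hat x$, all of which lie in $X$. The Efron–Stein inequality, applied to each coordinate, gives
$$\mathbb E|\hat x-\bar x|^2\le\sum_i\mathbb E|\hat x-y_i|^2=\tfrac12\sum_i\mathbb Et_i^2\le C/\Lambda.\tag{13}$$

**Step 2: replacing $\hat x$ by the deterministic point $\bar x$.** Put
$$\psi(x,\xi)=F(x,\xi)-F(\bar x,\xi)-\mu(x)+\mu(\bar x).$$
This function is centered for each $x$, vanishes at $\bar x$, and is $(M+B)$-Lipschitz in $x$. Let $R_i=\psi(y_i,\xi_i)$. By Cauchy–Schwarz and (13),
$$N^{-1/2}\sum_i\mathbb E|\psi(\hat x,\xi_i)-R_i|\le C\Lambda^{-1/2}.\tag{14}$$

Since $y_i$ is independent of $\xi_i$, we have $\mathbb E_iR_i=0$ and $\mathbb ER_i^2\le C\mathbb E|y_i-\bar x|^2\le C/\Lambda$. For $i\ne j$, the identities $\mathbb E_iR_i=\mathbb E_jR_j=0$ give
$$\mathbb ER_iR_j=\mathbb E\big[(R_i-\mathbb E_jR_i)(R_j-\mathbb E_iR_j)\big].$$
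The variable $\psi(\mathbb E_jy_i,\xi_i)$ does not depend on $\xi_j$, and $y_i-\mathbb E_jy_i=\mathbb E_i(\hat x-y_j)$. Hence
$$\mathbb E(R_i-\mathbb E_jR_i)^2\le\mathbb E\big(R_i-\psi(\mathbb E_jy_i,\xi_i)\big)^2\le C\,\mathbb E|\hat x-y_j|^2.$$
Summing over $i,j$ and using (13) gives
$$\mathbb E\Big(N^{-1/2}\sum_iR_i\Big)^2\le C/\Lambda.\tag{15}$$

Finally, by (2) and (13),
$$\mathbb E|\rho(F_{\hat x})-\rho(F_{\bar x})|\le A'\,\mathbb E\big[(P_NM^2)^{1/2}|\hat x-\bar x|\big]\le C\Lambda^{-1/2}.\tag{16}$$
We have $Q(\hat x)-Q(\bar x)=N^{-1/2}\sum_i\psi(\hat x,\xi_i)+\rho(F_{\hat x})-\rho(F_{\bar x})$. So (14)–(16) give
$$\mathbb E|Q(\hat x)-Q(\bar x)|\le C\Lambda^{-1/2}.$$

**Step 3: conclusion.** Apply (3) and Lemma 1 in dimension one at the point $\bar x$. Together with Step 2, this gives
$$d_W\big(Q(\hat x),\ \sigma(\bar x)(Z+\kappa)\big)\le C(\Lambda^{-1/2}+\omega).$$
Since $\sigma(\bar x)\ge1$, inequality (4) with $\delta=(\Lambda^{-1/2}+\omega)^{1/2}$ proves the coverage bound.

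Comparing the penalized objective at $\hat x$ and $x^*$ gives
$$\sqrt N(\mu(\hat x)-\vartheta^*)\le Q(x^*)-Q(\hat x)+\Lambda.$$
We have $\mathbb E|Q(x)|\le C$ for every deterministic $x$, and Step 2 extends this to $\hat x$. Taking expectations proves the excess-cost bound. ∎
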